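\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Pp}{\mathfrak{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\ldv}{\mathcal{L}_{\rm div}}

\title{A sharp threshold for defining multiplication from addition and divisibility in subrings of number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a number field and let $S$ be an arbitrary, possibly infinite, nonempty set of primes of $K$. We prove that multiplication is positive-existentially definable in $(\O_{K,S},0,1,+,\mid)$, with parameters, whenever some finite set has no projective copy in the unit group, and that it is not definable if every finite set has an affine copy there. For random $S$ this gives a sharp threshold: almost surely, multiplication is definable if the exponent of convergence of $S$ is less than $1$, while if the exponent equals $1$ it is not, and the positive-existential theory is decidable relative to $S$. We also define multiplication whenever $S$ contains only finitely many primes of degree one, and in computable subrings of $\Q$ with exponent arbitrarily close to $1$. The case of finite $S$ is a recent theorem of Mart\'inez-Ranero.
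\end{abstract}

\section{Introduction}\label{sec:intro}

By a theorem of Lipshitz \cite{L78} and Bel'tyukov \cite{B76}, Hilbert's tenth problem over $\Z$ becomes decidable when multiplication is weakened to divisibility. In other words, one can test the solvability in $\Z$ of any system
\begin{equation}\label{eq:system}
f_i(\mathbf x)=0\quad(1\le i\le a),\qquad g_j(\mathbf x)\mid h_j(\mathbf x)\quad(1\le j\le b),
\end{equation}
in which $f_i,g_j,h_j$ are integer polynomials of degree at most one. Over other rings, divisibility may be strong enough to express multiplication, and the problem is then as hard as Hilbert's tenth problem for the ring.

Lipshitz \cite{L77} showed that this happens for the ring of integers $\O_K$ of a number field $K$ as soon as it has infinitely many units. The rings between $\O_K$ and $K$ are the holomorphy rings
\[
\O_{K,S}:=\{x\in K\colon v_\pp(x)\ge0\text{ for all }\pp\notin S\},
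\]
where $S$ is any set of nonzero prime ideals of $\O_K$. Mart\'inez-Ranero, Utreras and Vidaux \cite[Problem 1.1]{MUV} asked for which holomorphy rings the solvability of \eqref{eq:system} is decidable, and proved decidability for cofinite $S$. For finite $S$, after the special cases treated in \cite{CM17,HM}, Mart\'inez-Ranero \cite{MR26} proved that multiplication is positive-existentially definable exactly when $\O_{K,S}^\times$ is infinite. These results cover only countably many of the rings. We know of no earlier example with $S$ infinite in which multiplication has been defined.

Here we allow $S$ to be arbitrary. A \emph{M\"obius map} is a function $\gamma(t)=(at+b)/(a't+b')$ with coefficients in $K$ and $ab'\ne a'b$. A \emph{projective copy} of a finite set $F\subseteq K$ is its image under a M\"obius map, and an \emph{affine copy} is a set $aF+b$ with $a\in K^\times$ and $b\in K$. Our starting point is the following criterion.

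\begin{theorem}\label{thm:crit}
Let $S$ be any set of primes of $K$ such that $\O_{K,S}^\times$ is infinite.
\begin{enumerate}
\item[(i)] If some finite set $F\subseteq\O_K$ has no projective copy in $\O_{K,S}^\times$, then multiplication is positive-existentially definable with parameters in $(\O_{K,S},0,1,+,\mid)$. If $F\subseteq\Z$, no parameters are needed.
\item[(ii)] If every finite set $F\subseteq\O_K$ has an affine copy in $\O_{K,S}^\times$, then multiplication is not existentially definable, even with parameters.
\end{enumerate}
\end{theorem}

The two hypotheses are not complementary, but our main result shows that they settle the question for almost all $S$ at every rate of growth. Let $\theta\colon[2,\infty)\to(0,1]$ be nonincreasing, with $\sum_\pp\theta(\Nm\pp)=\infty$. Form a random set $S$ by including each prime $\pp$ independently with probability $\theta(\Nm\pp)$, and put
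\[
\delta:=\liminf_{x\to\infty}\frac{\log(1/\theta(x))}{\log x}.
\]
Almost surely $S$ is infinite, and its \emph{exponent of convergence}, the abscissa of convergence of $\sum_{\pp\in S}\Nm\pp^{-s}$, equals $1-\delta$.

\begin{theorem}\label{thm:random}
The following hold almost surely in $(\O_{K,S},0,1,+,\mid)$.
\begin{enumerate}
\item[(i)] If $\delta>0$, then multiplication is positive-existentially definable without parameters.
\item[(ii)] If $\delta=0$, then multiplication is not existentially definable, even with parameters, and the positive-existential theory with parameters is decidable by an algorithm with an oracle for $S$.
\end{enumerate}
\end{theorem}

The criterion also applies to explicit infinite sets. By the degree of a prime we mean its residue degree over $\Q$.

\begin{theorem}\label{thm:degree}
Suppose that $S$ contains only finitely many primes of degree one and that $\O_{K,S}^\times$ is infinite. Then multiplication is positive-existentially definable with parameters in $(\O_{K,S},0,1,+,\mid)$. If $S$ is finite, no parameters are needed.
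\end{theorem}

For instance, one may invert in $\Z[\sqrt2]$ all the rational primes $p\equiv\pm3\pmod 8$. The last assertion is the theorem of \cite{MR26}, and our proof of it uses no results on unit equations. Over $\Q$ all primes have degree one, and computable examples require a separate construction.

\begin{theorem}\label{thm:comp}
For every $\sigma<1$ there is a computable set $S$ of rational primes such that $\sum_{p\in S}p^{-\sigma}=\infty$ and multiplication is positive-existentially definable in $(\Z[S^{-1}],0,1,+,\mid)$.
\end{theorem}

Following the negative solution of Hilbert's tenth problem over $\Q$ in \cite{OAIa}, Bhargava and Burungale \cite{BB26} showed that $\Z$ is Diophantine in every subring of a totally real number field. Their preprint enters only in the next statement.

\begin{corollary}\label{cor:undec}
Let $K$ be totally real.
\begin{enumerate}
\item[(i)] If $\theta$ is computable, then almost surely the solvability of \eqref{eq:system} in $\O_{K,S}$ is decidable relative to $S$ if and only if $\delta=0$.
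\item[(ii)] The solvability of \eqref{eq:system} is undecidable in the rings of Theorem~\ref{thm:comp}. The same holds in the rings of Theorem~\ref{thm:degree} if constant terms from $\O_K$ are allowed.
\end{enumerate}
\end{corollary}

Let us compare the proofs with earlier ones. Like \cite{L77}, the paper \cite{MR26} defines in turn the relation $x\ne0$, multiplication of units, and squaring. Each step there uses the finiteness of $S$: the first needs a residue class without units, the second a unit group of finite rank, and the third a comparison of sizes at all the places of $S$. We keep Lipshitz's device of comparing $x+t$ with $z+ty$ for several constants $t$, but derive all three steps from the single hypothesis of Theorem~\ref{thm:crit}(i). The main new point is that sizes can be replaced by congruences. We construct a set of elements by which one can definably multiply and which meets every residue class of every nonzero ideal. This determines an arbitrary product up to a unit, and the hypothesis then removes the unit. To verify the hypothesis for random $S$ we use a first moment argument, which depends on the fact that the bound of Evertse, Schlickewei and Schmidt is only exponential in the rank.

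Sections~\ref{sec:units}--\ref{sec:mult} contain the proof of Theorem~\ref{thm:crit}, and Section~\ref{sec:size} that of Theorem~\ref{thm:degree}. The two halves of Theorem~\ref{thm:random} are proved in Sections~\ref{sec:sparse} and~\ref{sec:lg}, and Theorem~\ref{thm:comp} in Section~\ref{sec:comp}. In Section~\ref{sec:undec} we deduce Corollary~\ref{cor:undec} and say what remains open.

\emph{Notation.} We write $d=[K:\Q]$, $R=\O_{K,S}$ and $U=U_S=R^\times$. The group $U$ is infinite if $S\neq\emptyset$. For $m\in R\setminus\{0\}$, the ring $R/mR$ is a finite quotient of $\O_K$. Divisibility always refers to $R$, and $a\sim b$ abbreviates $a\mid b\wedge b\mid a$. We put $[N]=\{1,\dots,N\}$. Formulas are in the language $\ldv=\{=,0,1,+,\mid\}$, in which subtraction and multiplication by a fixed rational integer can be expressed. Parameters are constants; multiplication by a parameter is not part of the language. A set $E\subseteq K$ \emph{avoids} $F$ if it contains no projective copy of $F$.

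\section{Multiplication by units}\label{sec:units}

Our first aim is to multiply an arbitrary element by a unit. The mechanism is the following lemma, which holds for any $E\subseteq K$ and any finite $F\subseteq K$. It abstracts the arguments of \cite{L77} and \cite[Section 3]{MR26}; a version for sparse sets of natural numbers appears in \cite[Lemma 3.1]{MS26}.

\begin{lemma}\label{lem:basic}
Suppose that $E$ avoids $F$, and let $a,b,u\in K$. If $b+tu\in(a+t)E$ for every $t\in F$, then $b=ua$.
\end{lemma}

\begin{proof}
If $a+t=0$ for some $t\in F$, then $b+tu=0$, so $b=ua$. Otherwise $t\mapsto(ut+b)/(t+a)$ sends $F$ into $E$. It is therefore not a M\"obius map, which means that $b=ua$.
\end{proof}

From now until the proof of Theorem~\ref{thm:crit}(i) is complete, we assume that $U$ is infinite and avoids a finite set $F\subseteq\O_K$. Put $A=\Z$ if $F\subseteq\Z$, and $A=\O_K$ otherwise. The word \emph{definable} will mean positive-existentially definable with parameters from $A$.

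\begin{definition}
A set $\Lambda\subseteq R$ is a \emph{set of multipliers} if the relation $\{(\lambda,a,\lambda a)\colon\lambda\in\Lambda,\ a\in R\}$ is definable.
\end{definition}

If $\Lambda_1$ and $\Lambda_2$ are sets of multipliers, then so are the sets of sums, differences and products $\Lambda_1\pm\Lambda_2$ and $\Lambda_1\Lambda_2$. Indeed, one quantifies over $\lambda_1,\lambda_2$ and uses $(\lambda_1\pm\lambda_2)a=\lambda_1a\pm\lambda_2a$ and $(\lambda_1\lambda_2)a=\lambda_1(\lambda_2a)$.

\begin{proposition}\label{prop:units}
For every integer $n\ge1$, the set $D_n$ of divisors of $n$ in $R$ is a set of multipliers. In particular, so is $U=D_1$. Moreover, multiplication by any fixed element of $A$ is definable.
\end{proposition}

\begin{proof}
We first show that $D_n$ avoids a finite set $F_n\subseteq A$. Since $R/nR$ is finite, $D_n$ is a union of finitely many cosets of $U$, say $k$. By Gallai's theorem \cite[Section 2.3]{GRS}, there is a finite set $F_n\subseteq A$ every $k$-colouring of which has a monochromatic subset $a+mF$, with $m$ a positive integer. Suppose that a M\"obius map $\gamma$ sends $F_n$ into $D_n$, and colour $t$ by the coset of $\gamma(t)$. Then $\gamma(a+mF)\subseteq cU$ for some $a,m,c$, and $t\mapsto c^{-1}\gamma(a+mt)$ sends $F$ into $U$, a contradiction.

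Now consider the condition
\begin{equation}\label{eq:units}
u\mid n\ \wedge\ \bigwedge_{t\in F_n}\bigl(a+t\mid b+tu\ \wedge\ b+tu\mid n(a+t)\bigr).
\end{equation}
The bracket says that $b+tu\in(a+t)D_n$. By Lemma~\ref{lem:basic}, \eqref{eq:units} holds if and only if $u\in D_n$ and $b=ua$.

It remains to see that the terms $tu$ can be expressed. This is clear if $A=\Z$. If $A=\O_K$, fix a nonzero $\omega\in\O_K$, and substitute $u=\omega$ and $n=|\Nm_{K/\Q}(\omega)|$ in \eqref{eq:units}. Each $t\omega$ is then a parameter, so we obtain a definition of the function $a\mapsto\omega a$. With these functions available, \eqref{eq:units} is a definable condition on $(u,a,b)$.
\end{proof}

\section{Definability of the relation $x\ne0$}\label{sec:nonzero}

In \cite{L77,MR26}, one certifies that $x\ne0$ by exhibiting an element coprime to $x$ in a residue class which contains no units. When $S$ is infinite, the units may meet every invertible residue class. We ask instead that $x$ be coprime to all the members of an affine copy of $F$.

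Since $K^\times$ contains a translate of $F$, we have $R\ne K$. Fix a rational prime $p$ which is not a unit of $R$.

\begin{proposition}\label{prop:nonzero}
The set $R\setminus\{0\}$ is definable.
\end{proposition}

\begin{proof}
Consider the formula
\[
\exists e\,\Bigl(p\mid e-1\ \wedge\ \bigwedge_{t\in F}\exists w\,\bigl(x\mid w\ \wedge\ 1+pte\mid 1-w\bigr)\Bigr).
\]
Its last part says that $x$ and $1+pte$ generate the unit ideal for each $t\in F$.

Suppose that it holds for $x=0$. Then $1+peF\subseteq U$, and $e\ne0$ because $p$ is not a unit. This contradicts the choice of $F$.

If $x\ne0$, then $x$ lies in only finitely many maximal ideals. By the Chinese remainder theorem, there is $e\equiv1\pmod p$ lying in each of these which does not contain $p$. Then $pe$ lies in all of them, so $1+pte$ lies in none, and the formula holds.
\end{proof}

\section{Definability of multiplication}\label{sec:mult}

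We now pass from units to arbitrary elements. The first step uses the congruence $(\varepsilon^k-1)/(\varepsilon-1)\equiv k\pmod{\varepsilon-1}$, which is classical in work on Hilbert's tenth problem (see, for instance, \cite{DL78}).

\begin{lemma}\label{lem:dense}
There is a set of multipliers $\Lambda$ which contains $0$ and maps onto $R/mR$ for every nonzero $m\in R$.
\end{lemma}

\begin{proof}
Let $\Lambda_0$ be the set of elements of $R$ of the form $(\eta-1)/(\varepsilon-1)$, with $\varepsilon,\eta\in U$ and $\varepsilon\ne1$. It contains $0$. The relation ``$\lambda\in\Lambda_0$ and $b=\lambda a$'' is equivalent to
\[
\exists\varepsilon,\eta\in U\ \bigl(\varepsilon\ne1\ \wedge\ \varepsilon\lambda-\lambda=\eta-1\ \wedge\ \varepsilon b-b=\eta a-a\bigr).
\]
Hence $\Lambda_0$ is a set of multipliers, by Propositions~\ref{prop:units} and~\ref{prop:nonzero}.

Let $m\ne0$. As $U$ is infinite and $R/mR$ is finite, there is a unit $\varepsilon\ne1$ with $\varepsilon\equiv1\pmod m$. For $k\ge1$, the element $1+\varepsilon+\dots+\varepsilon^{k-1}$ belongs to $\Lambda_0$ and is congruent to $k$. So the image of $\Lambda_0$ in $R/mR$ contains that of $\Z$.

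Choose $n\geq1$ such that $D_n$ contains a $\Z$-basis of $\O_K$. Since $\O_K$ maps onto $R/mR$, the set $\Lambda=D_n\Lambda_0+\dots+D_n\Lambda_0$, with $d$ summands, is as required.
\end{proof}

Let $\alpha(x,y,z)$ be the definable condition
\[
\exists\lambda,\mu\in\Lambda\ \bigl(x\mid\mu\ \wedge\ \mu\mid x-\lambda\ \wedge\ z\mid\mu y\ \wedge\ \mu y\mid z-\lambda y\bigr).
\]
Here $\lambda$ serves as an approximation to $x$ by which we are able to multiply, and $\mu$ is the modulus of the approximation.

\begin{lemma}\label{lem:alpha}
If $z=xy$, then $\alpha(x,y,z)$ holds. If $\alpha(x,y,z)$ holds, then $z\sim xy$.
\end{lemma}

\begin{proof}
Let $z=xy$. If $x=0$, take $\lambda=\mu=0$. Otherwise choose $\mu\in\Lambda$ with $\mu\equiv x\pmod{px}$. Then $x\mid\mu$, and $\mu\ne0$ since $p$ is not a unit. Next choose $\lambda\in\Lambda$ with $\lambda\equiv x\pmod\mu$. The first two divisibilities hold, and multiplying them by $y$ gives the last two.

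Conversely, if $\alpha(x,y,z)$ holds, then $z\equiv\lambda y\equiv xy\pmod{\mu y}$. Both $z$ and $xy$ divide $\mu y$, so each divides the other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
(i) We claim that
\[
z=xy\iff\bigwedge_{t\in F}\alpha(x+t,\,y,\,z+ty).
\]
The implication from left to right follows from Lemma~\ref{lem:alpha}. If the right side holds, the same lemma gives $z+ty\sim(x+t)y$ for all $t\in F$. If $y=0$, this gives $z=0$. If $y\ne0$, then $z/y+t\in(x+t)U$ for all $t\in F$, and Lemma~\ref{lem:basic} with $u=1$ gives $z/y=x$.

(ii) Suppose that $y=x^2$ is equivalent in $R$ to $\exists\mathbf w\,\varphi(x,y,\mathbf w)$, where $\varphi$ is quantifier-free and may contain parameters. There are finitely many polynomials $L_i$ over $R$, of degree at most one, such that the truth of $\varphi$ at a point depends only on the ideals generated by the individual values of the $L_i$. We include the coordinate functions among them.

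As $R$ is infinite, $\varphi$ has two solutions $\mathbf a,\mathbf b$ with different first coordinates at which the same $L_i$ vanish. Put $c_i=L_i(\mathbf b)/L_i(\mathbf a)-1$ if $L_i(\mathbf a)\ne0$, and $c_i=0$ otherwise. For all $s\in K$,
\[
L_i\bigl(\mathbf a+s(\mathbf b-\mathbf a)\bigr)=(1+sc_i)L_i(\mathbf a).
\]
After clearing denominators, the hypothesis provides an affine copy in $U$ of the set consisting of $0$, $-1$ and the $c_i$. Dividing by the image of $0$, we find $s\ne0$ such that $1-s$ and all the $1+sc_i$ are units. In particular $s\ne1$. The point $\mathbf a+s(\mathbf b-\mathbf a)$ has coordinates in $R$ and satisfies $\varphi$. We have thus found three distinct collinear points on the parabola $y=x^2$, which is absurd.
\end{proof}

\section{Size estimates and primes of higher degree}\label{sec:size}

To apply the criterion, it is enough to prove a finiteness statement. Call two M\"obius maps \emph{proportional} if their quotient is constant. We say that $U$ \emph{almost avoids} $F$ if the M\"obius maps sending $F$ into $U$ fall into finitely many proportionality classes. Note that $\gamma$ sends $F$ into $U$ if and only if $1/\gamma$ does, and that one of these two maps is proportional to
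\begin{equation}\label{eq:normal}
t+x\qquad\text{or}\qquad\frac{t+x}{t+z}\quad(x\ne z).
\end{equation}

\begin{lemma}\label{lem:almost}
Suppose that infinitely many primes of degree one lie outside $S$. If $U$ almost avoids $F$, then $U$ avoids $F\cup F'$ for some finite $F'\subseteq\Z$.
\end{lemma}

\begin{proof}
It suffices to find, for each $\gamma$ as in \eqref{eq:normal}, two integers which no multiple of $\gamma$ sends simultaneously into $U$. We treat the second form; for the first, omit the conditions involving $z$. Choose $\pp\notin S$ of degree one and odd norm at which $x$ and $z$ are integral and incongruent. There are integers $t_1\equiv-x$ and $t_2\not\equiv-x,-z\pmod\pp$. Then $v_\pp(\gamma(t_1))>0=v_\pp(\gamma(t_2))$, as required.
\end{proof}

The finiteness needed for Theorem~\ref{thm:degree} comes from a version of Runge's method (cf.\ \cite[Section 9.6]{BG}). Among $x+1,\dots,x+N$, at most one can be very small at a given place. A prime of degree greater than one which divides $x+n$ also divides the difference between $x$ and one of its conjugates. As a result, all such primes together contribute no more than a bounded number of places would.

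For a place $v$ of a number field $L$, let $|\cdot|_v$ extend the usual absolute value on $\Q$, and put $n_v=[L_v:\Q_v]/[L:\Q]$. For $a\in L^\times$ let
\[
\ell_v(a)=n_v\log\max\{1,|a|_v^{-1}\},\qquad h(a)=\sum_v\ell_v(a),
\]
and let $h(0)=0$. Thus $h$ is the absolute logarithmic height. It is invariant under conjugation, it satisfies $h(a\pm b)\le h(a)+h(b)+\log2$, and $K$ has only finitely many elements of bounded height. In a finite extension we have $\ell_v(a)=\sum_{w\mid v}\ell_w(a)$.

\begin{proposition}\label{prop:runge}
If $S$ contains only finitely many primes of degree one, then $U$ almost avoids a finite subset of $\O_K$. If $S$ is finite, this subset can be taken inside $\Z$.
\end{proposition}

\begin{proof}
Let $V$ consist of the archimedean places and the primes of degree one in $S$. Choose $\omega\in\O_K$ with $K=\Q(\omega)$, and put
\[
N=\#V+2d+1,\qquad F=\{n+j\omega\colon n\in[N],\ 0\le j<d\}.
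\]
Let $\gamma$ be as in \eqref{eq:normal}, and suppose that a multiple of $\gamma$ sends $F$ into $U$. In the second form we may assume $h(z)\le h(x)$, by passing to $1/\gamma$. It suffices to bound $h(x)$. The implied constants below do not depend on $\gamma$.

Let $L$ be the Galois closure of $K$, and let $\mathcal T$ be the set of the $d-1$ embeddings $K\to L$ other than the inclusion. Each $\tau\in\mathcal T$ fixes $x+j\omega$ for at most one $j$. We may therefore choose $0\le j<d$ such that $X=x+j\omega$ is fixed by no $\tau\in\mathcal T$. In the second form, put $Z=z+j\omega$. None of the $X+n$ or $Z+n$ with $n\in[N]$ is zero. Let
\[
m_v=\max_{n\in[N]}\ell_v(X+n).
\]
For $n\ne n'$, the smaller of $\ell_v(X+n)$ and $\ell_v(X+n')$ is at most $\ell_v(n-n')$, plus $n_v\log 2$ if $v$ is archimedean. Summing over all places gives
\begin{equation}\label{eq:runge}
Nh(x)\le\sum_{n\in[N]}h(X+n)+O(1)\le\sum_vm_v+O(1).
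\end{equation}
Each $v\in V$ contributes at most $h(x)+O(1)$. We estimate the other places in two claims.

\medskip\noindent
\textbf{Claim A.} We have $\sum_{\pp\notin S}m_\pp\le2h(x)+O(1)$.

\smallskip\noindent
\emph{Proof of Claim A.} Suppose that $\pp\notin S$ and $v_\pp(X+n)>0$, and take $n'=n\pm1$ in $[N]$. Then $v_\pp(X+n')=0$. As $v_\pp\circ\gamma$ is constant on $F$, the map $\gamma$ has the second form, and
\[
v_\pp(Z+n)-v_\pp(Z+n')=v_\pp(X+n)>0.
\]
Since $Z+n$ and $Z+n'$ differ by $\pm1$, this forces $v_\pp(Z+n')=0$ and $v_\pp(Z+n)=v_\pp(X+n)$. Hence $m_\pp\le\ell_\pp(x-z)$, and the sum is at most $h(x-z)$. $\hfill\square$

\medskip\noindent
\textbf{Claim B.} We have $\sum_{\pp\in S\setminus V}m_\pp\le2(d-1)h(x)+O(1)$.

\smallskip\noindent
\emph{Proof of Claim B.} Let $\Pp$ be a prime of $L$ above $\pp\in S\setminus V$. A Frobenius element at $\Pp$ in $\operatorname{Gal}(L/\Q)$ acts nontrivially on $\O_K/\pp$, so its restriction $\tau$ to $K$ belongs to $\mathcal T$. It preserves $v_\Pp$, whence
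\[
v_\Pp(\tau X-X)=v_\Pp\bigl(\tau(X+n)-(X+n)\bigr)\ge v_\Pp(X+n)
\]
for every $n$. Therefore $m_\pp\le\sum_{\tau\in\mathcal T}\sum_{\Pp\mid\pp}\ell_\Pp(\tau X-X)$, and the sum over $\pp$ is at most $\sum_{\tau\in\mathcal T}h(\tau X-X)$. $\hfill\square$

\medskip
Now \eqref{eq:runge} gives $Nh(x)\le(N-1)h(x)+O(1)$, so $h(x)$ is bounded. If $S$ is finite, put all of $S$ into $V$. Claim B is then unnecessary, and we can take $j=0$ and $F=[N]$.
\end{proof}

Since $K$ has infinitely many primes of degree one, Theorem~\ref{thm:degree} follows from Proposition~\ref{prop:runge}, Lemma~\ref{lem:almost} and Theorem~\ref{thm:crit}(i).

\section{Sparse random sets of primes}\label{sec:sparse}

In this section we prove Theorem~\ref{thm:random}(i). For $\gamma(1),\dots,\gamma(N)$ to be units, all the primes occurring in these values must belong to $S$. On the other hand, $\gamma$ is almost determined by the primes occurring in just five of them. For large $N$, the improbability of the first event outweighs the number of choices for $\gamma$.

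\begin{lemma}\label{lem:val}
Let $v$ be a valuation on a field, and let $t_1,\dots,t_N$ be $v$-integral elements with distinct residues. If $\gamma$ is a M\"obius map over this field with no zero or pole among the $t_i$, then $v(\gamma(t_i))$ has the same value for all but at most two indices $i$.
\end{lemma}

\begin{proof}
After scaling, the numerator $at+b$ reduces to a nonzero polynomial of degree at most one. Hence $v(at_i+b)=\min\{v(a),v(b)\}$ with at most one exception. The same applies to the denominator.
\end{proof}

We need the following case of \cite[Theorem 1.1]{ESS}, a result first applied to divisibility problems of this kind in \cite{MR26}.

\begin{theorem}\label{thm:ESS}
Let $\Gamma\le K^\times$ have finite rank $r$, and let $a_1,\dots,a_n\in K^\times$. The equation $a_1w_1+\dots+a_nw_n=1$ has at most $\exp((6n)^{3n}(nr+1))$ solutions in $\Gamma^n$ for which no nonempty subsum on the left vanishes.
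\end{theorem}

The next lemma follows from it by the usual decomposition into minimal vanishing subsums, once we check that no infinite families occur.

\begin{lemma}\label{lem:count}
There is an absolute constant $C>1$ with the following property. If $t_1,\dots,t_5\in K$ are distinct and $\Gamma\le K^\times$ has finite rank $r$, then at most $C^{r+1}$ M\"obius maps $\gamma$ satisfy $\gamma(t_1)=1$ and $\gamma(t_2),\dots,\gamma(t_5)\in\Gamma$.
\end{lemma}

\begin{proof}
Put $u_i=\gamma(t_i)$. Invariance of the cross-ratio gives
\begin{equation}\label{eq:cross}
(u_1-u_2)(u_3-u_k)-\rho_k(u_1-u_3)(u_2-u_k)=0\qquad(k=4,5),
\end{equation}
where $\rho_k\ne0,1$ depends only on the $t_i$. Each left side expands into six monomials with nonzero coefficients. Partition each of the two sums into minimal vanishing subsums, which we call blocks. Dividing a block by the negative of one of its terms gives an equation as in Theorem~\ref{thm:ESS}, with $n\le5$. Hence, for an absolute constant $C_1$, the maps $\gamma$ fall into at most $C_1^{r+1}$ classes, on each of which both the partitions and the quotients of monomials within each block are constant.

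Fix a class and a member $\gamma$ of it. Let $M\subseteq\Z^4$ be generated by the exponent vectors of these quotients, in the variables $u_2,\dots,u_5$. We claim that $M$ has rank $4$. Let $(e_2,\dots,e_5)\in\Z^4$ be orthogonal to $M$, and put $e_1=0$. Replacing $u_i$ by $u_iT^{e_i}\in K(T)$ multiplies all the terms of a block by the same power of $T$, so \eqref{eq:cross} remains true. The elements $u_iT^{e_i}$ are distinct, and so they are the values at the $t_i$ of a M\"obius map $\gamma'$ over $K(T)$. By Lemma~\ref{lem:val} for the $T$-adic valuation, three of the $e_i$ have a common value $e$. Then $T^{-e}\gamma'$ agrees with $\gamma$ at three points, and hence everywhere. Thus all the $e_i$ equal $e_1=0$, which proves the claim.

The generators of $M$ have entries in $\{0,\pm1\}$, so $M\supseteq m\Z^4$ for an absolute constant $m\geq1$. Each $u_i^m$ is therefore constant on the class, and the class has at most $m^4$ members.
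\end{proof}

\begin{proposition}\label{prop:moment}
Let $\kappa>0$, and let $N\ge5$ be an integer with $N>10/\kappa$. Suppose that primes are included in $S$ independently, and that $\Pr(\pp\in S)\le\Nm\pp^{-\kappa}$ for all but finitely many $\pp$. Then, with probability one, $U$ almost avoids $[N]$.
\end{proposition}

\begin{proof}
Let $P_0$ be the finite set of primes which divide $N!$ or violate the inequality. For a finite set $Q$ of primes, write $\Nm Q=\prod_{\pp\in Q}\Nm\pp$.

Let $\gamma$ be a M\"obius map with no zero or pole in $[N]$. For $\pp\notin P_0$, Lemma~\ref{lem:val} shows that $v_\pp(\gamma(t))$ takes one value for at least $N-2$ of the $t\in[N]$. Call the other $t$ \emph{exceptional} for $\pp$. Let $P_t$ be the finite set of primes $\pp\notin P_0$ for which $t$ is exceptional, and let $P=P_1\cup\dots\cup P_N$. These sets depend only on the proportionality class of $\gamma$, and
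\[
\prod_{t\in[N]}\Nm P_t\le(\Nm P)^2.
\]
Let $I$ consist of five indices $t\in[N]$ with the smallest $\Nm P_t$, and put $Q=\bigcup_{t\in I}P_t$. Then $\Nm Q\le(\Nm P)^{10/N}$.

If a multiple of $\gamma$ sends $[N]$ into $U$, then $P\subseteq S$. This event has probability at most
\[
(\Nm P)^{-\kappa}\le(\Nm Q)^{-\beta},\qquad\text{where }\beta=\kappa N/10>1.
\]
For $t,t'\in I$, the quotient $\gamma(t)/\gamma(t')$ lies in $U_{P_0\cup Q}$, a group of rank less than $d+\#P_0+\#Q$. By Lemma~\ref{lem:count}, a given pair $(I,Q)$ arises from at most $C^{d+\#P_0+\#Q}$ proportionality classes. The expected number of classes containing a map which sends $[N]$ into $U$ is therefore at most
\[
\binom N5\sum_QC^{d+\#P_0+\#Q}(\Nm Q)^{-\beta}
\le\binom N5C^{d+\#P_0}\prod_\pp\bigl(1+C\,\Nm\pp^{-\beta}\bigr)<\infty.
\]
So the number of such classes is almost surely finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}(i)]
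Apply Proposition~\ref{prop:moment} with $\kappa=\delta/2$. By the Borel--Cantelli lemma, almost surely $S$ is nonempty and omits infinitely many primes of degree one. Lemma~\ref{lem:almost} shows that $U$ avoids a finite subset of $\Z$, and Theorem~\ref{thm:crit}(i) applies.
\end{proof}

\section{A local-global principle}\label{sec:lg}

We turn to the case $\delta=0$. For cofinite $S$, the algorithm of \cite{MUV} solves a system locally at the finitely many primes outside $S$, and then applies approximation. In our situation there may be infinitely many such primes. We use a sieve to arrange that only a prescribed finite set of them divides any of the quantities involved.

Call $(f,\Sigma)$ an \emph{admissible pair of degree $g$} if $f\in\Z[X]$ has degree $g\ge1$ and $\Sigma$ is a finite set of rational primes containing all primes $p\le g$ and all prime factors of the leading coefficient of $f$. For $p\notin\Sigma$, the polynomial $f$ then has at most $g<p$ roots modulo $p$. The fundamental lemma of the sieve \cite[Theorem 2.5]{HR} therefore gives the following.

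\begin{lemma}\label{lem:sieve}
For each $g$ there is $c=c(g)\in(0,1)$ such that, for every admissible pair $(f,\Sigma)$ of degree $g$ and all sufficiently large $Y$, there are at least $Y/(\log Y)^{g+1}$ positive integers $n\le Y$ for which $f(n)$ is nonzero and has no prime factor $p<Y^c$ outside $\Sigma$.
\end{lemma}

For large $Y$ these values satisfy $|f(n)|\le Y^{g+1}$, so they have at most $B_g:=(g+1)/c(g)$ prime factors outside $\Sigma$.

\begin{definition}
The set $S$ is \emph{ample} if for every admissible pair $(f,\Sigma)$ there is $n\in\Z$ such that $f(n)\ne0$ and every prime of $K$ dividing $f(n)$ belongs to $S$ or lies above $\Sigma$.
\end{definition}

\begin{lemma}\label{lem:ample}
If $\delta=0$, then $S$ is almost surely ample.
\end{lemma}

\begin{proof}
There are countably many admissible pairs, so we may fix one. A prime $p\ge Y^c$ outside $\Sigma$ divides $f(n)$ for at most $g(Y^{1-c}+1)$ positive integers $n\le Y$. For large $Y$, we can therefore select greedily at least $Y^{c/2}$ of the integers of Lemma~\ref{lem:sieve} so that no two of the values $f(n)$ share a prime factor outside $\Sigma$.

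The events that these integers have the required property are independent. Each involves at most $dB_g$ primes of $K$, of norm at most $Y^{d(g+1)}$, and so has probability at least $\theta(Y^{d(g+1)})^{dB_g}$. Since $\delta=0$, this exceeds $Y^{-c/4}$ for arbitrarily large $Y$. For such $Y$, the probability that all the events fail is at most $\exp(-Y^{c/4})$, which tends to $0$.
\end{proof}

\begin{proposition}\label{prop:lg}
Let $S$ be ample. Given nonzero $L_1,\dots,L_s\in K[X_1,\dots,X_m]$ of degree at most one, one can compute a finite set $\Sigma$ of rational primes with the following property. For each $\pp\notin S$ above $\Sigma$, let $\mathbf x_\pp\in K_\pp^m$ be a point at which no $L_i$ vanishes. Then there is $\mathbf x\in K^m$, at which no $L_i$ vanishes, such that for all $i$ and all $\pp\notin S$,
\[
v_\pp(L_i(\mathbf x))=
\begin{cases}v_\pp(L_i(\mathbf x_\pp))&\text{if $\pp$ lies above $\Sigma$,}\\0&\text{otherwise.}\end{cases}
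\]
\end{proposition}

\begin{proof}
Choose $\mathbf y\in\Z^m$ such that $c_i=L_i(\mathbf y)-L_i(\mathbf 0)$ is nonzero for every nonconstant $L_i$. Let $\Sigma$ contain the primes $p\le sd+1$, and be so large that these $c_i$ and all nonzero coefficients of the $L_i$ are units at the primes not above $\Sigma$. If all the $L_i$ are constant, there is nothing more to prove.

For $\pp\in S$ above $\Sigma$, choose any $\mathbf x_\pp$ at which no $L_i$ vanishes. By strong approximation, there is $\mathbf x_0\in K^m$, integral away from $\Sigma$, with $v_\pp(L_i(\mathbf x_0))=v_\pp(L_i(\mathbf x_\pp))$ for all $i$ and all $\pp$ above $\Sigma$. If $W$ is a sufficiently high power of $\prod_{p\in\Sigma}p$, these properties are shared by $\mathbf x_0+Wn\mathbf y$ for every $n\in\Z$. Put
\[
f(X)=D\prod_{L_i\text{ nonconstant}}\Nm_{K/\Q}\bigl(L_i(\mathbf x_0)+Wc_iX\bigr),
\]
where $D$ is a product of powers of primes in $\Sigma$ which clears denominators. The pair $(f,\Sigma)$ is admissible. Take $n$ as in the definition of ampleness, and let $\mathbf x=\mathbf x_0+Wn\mathbf y$. All the $L_i(\mathbf x)$ are integral away from $\Sigma$. Hence a prime not above $\Sigma$ at which one of them has nonzero valuation divides $f(n)$, and so belongs to $S$.
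\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}(ii)]
By Lemma~\ref{lem:ample}, it suffices to prove both assertions for every ample $S$. Given a finite set $F\subseteq\O_K$, apply Proposition~\ref{prop:lg} to the polynomials $X$ and $1+tX$ for $t\in F$, choosing each $x_\pp$ nonzero and of positive valuation. We obtain $x\ne0$ with $1+xF\subseteq U$. By Theorem~\ref{thm:crit}(ii), multiplication is not existentially definable.

A positive-existential sentence with parameters is effectively a finite disjunction of systems \eqref{eq:system} with constant terms in $R$. After adding the conditions $1\mid x_i$, we may let the unknowns range over $K$ and read $g\mid h$ as $h\in gR$. Split into cases according to which of the polynomials in the system vanish. In each case, parametrize the solutions of the resulting linear equations, and discard the case if it is inconsistent. What remains is to decide whether there is $\mathbf x\in K^m$ at which given nonzero polynomials $L_i$ of degree at most one do not vanish, and which satisfies
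\begin{equation}\label{eq:local}
v_\pp(L_i(\mathbf x))\le v_\pp(L_j(\mathbf x))
\end{equation}
for all $\pp\notin S$ and certain given pairs $(i,j)$.

By Proposition~\ref{prop:lg}, such an $\mathbf x$ exists if and only if, for each $\pp\notin S$ above $\Sigma$, the conditions \eqref{eq:local} have a solution in $K_\pp^m$ at which no $L_i$ vanishes. The oracle identifies these finitely many primes. Each local question is decidable, uniformly in $\pp$, by the decision procedure for $p$-adic fields \cite{AK65,Er65}; compare \cite[Section 2]{MUV}.
\end{proof}

\begin{rmk}\label{rmk:thin}
Randomness cannot be dropped from Theorem~\ref{thm:random}(i). Let $K=\Q$, and let $\psi\colon\mathbb N\to\mathbb N$ be computable, nondecreasing and unbounded. Enumerate the admissible pairs. For the $k$th pair, search for a value $f(n)\ne0$ whose prime factors outside $\Sigma$ exceed $k$ and can be added to $S$ while keeping $\#(S\cap[x])\le\psi(x)$ for all $x$, and add them. The search ends, by Lemma~\ref{lem:sieve}. The resulting set is computable and ample. Thus the problem is decidable for some arbitrarily thin infinite sets $S$.
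\end{rmk}

\section{Computable subrings of $\Q$}\label{sec:comp}

In this section $K=\Q$. Theorem~\ref{thm:ESS} bounds the number of solutions but not their size, so it does not allow us to test whether $U_S$ avoids $[N]$ for a given finite $S$. We work instead with the set of exceptional units
\[
E_S=\{u\in U_S\colon 1-u\in U_S\}.
\]
For finite $S$, this set is finite and can be computed from $S$, by Baker's method \cite[Chapter 4]{EG}.

\begin{lemma}\label{lem:exc}
Suppose that $E_S$ avoids $[N]$ and that $\Z\subseteq E_S-E_S$. Then multiplication is positive-existentially definable in $R=\Z[S^{-1}]$.
\end{lemma}

\begin{proof}
For $a,b\in R$, the relation $b\in aE_S$ is equivalent to $a\sim b\wedge a\sim a-b$. By Lemma~\ref{lem:basic}, the condition
\[
u\in E_S\ \wedge\ \bigwedge_{t\in[N]}b+tu\in(a+t)E_S
\]
says that $u\in E_S$ and $b=ua$. Thus $E_S$, and hence $\Lambda=E_S-E_S$, is a set of multipliers. Every element of $R$ is a quotient of two integers, the denominator being a unit of $R$. So $z=xy$ if and only if there are $\lambda,\mu\in\Lambda$ with $\mu\mid1$, $\mu x=\lambda$ and $\mu z=\lambda y$.
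\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
We may assume that $\sigma\in(0,1)$ is rational. Fix an integer
\[
N>\max\{10/(1-\sigma),\ 2B_4+5,\ \#E_{\{2,3\}}\}.
\]
Call a finite set of primes $S\supseteq\{2,3\}$ \emph{good} if $E_S$ avoids $[N]$. The set $\{2,3\}$ is good. Goodness is decidable, since $E_S$ can be computed and a M\"obius map is determined by three values.

For finite $S$, let $\mathcal G_S$ be the set of M\"obius maps which send some five elements of $[N]$ into a single coset of $U_S$ in $\Q^\times$. By Lemma~\ref{lem:count}, it consists of finitely many proportionality classes. Call a finite set of primes $S'\supseteq S$ a \emph{tame} extension of $S$ if every M\"obius map sending $[N]$ into $U_{S'}$ belongs to $\mathcal G_S$.

\medskip\noindent
\textbf{Claim A.} If $S$ is good, there is $Y_0$ such that every tame extension of $S$ by primes greater than $Y_0$ is good.

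\smallskip\noindent
\emph{Proof of Claim A.} Only finitely many $\gamma$ have both $\gamma\in\mathcal G_S$ and $1-\gamma\in\mathcal G_S$. Indeed, the class of $1-\gamma$ determines the point of $\mathbb P^1(\Q)$ at which $\gamma$ takes the value $1$, and this point determines $\gamma$ within its class. Let $Y_0$ exceed all the primes occurring in the finite nonzero values of these maps $\gamma$ and $1-\gamma$ on $[N]$.

Let $S'$ be as in the claim, and suppose that $\gamma([N])\subseteq E_{S'}$. By tameness, $\gamma$ is one of the maps just considered. The choice of $Y_0$ then gives $\gamma([N])\subseteq E_S$, a contradiction. $\hfill\square$

\medskip\noindent
\textbf{Claim B.} If $S$ is good and $m\ge1$, then $S$ has a good extension $S'$, by primes greater than $\max S$, with $m\in E_{S'}-E_{S'}$.

\smallskip\noindent
\emph{Proof of Claim B.} Apply Lemma~\ref{lem:sieve} to $f(X)=X(X-1)(X+m)(X+m-1)$ and $\Sigma=\{2,3\}$. We obtain $n$ such that $f(n)$ is nonzero and has at most $B_4$ prime factors other than $2$ and $3$, all greater than $N$, $Y_0$ and $\max S$. Let $S'$ be obtained by adding these primes. Then $n,n+m\in E_{S'}$.

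Suppose that $\gamma([N])\subseteq U_{S'}$. By Lemma~\ref{lem:val}, we can delete at most $2B_4$ elements of $[N]$ so that each new prime has constant valuation on the remaining values of $\gamma$. At least five values remain, and they lie in one coset of $U_S$. Hence $S'$ is tame, and Claim A applies. $\hfill\square$

\medskip\noindent
\textbf{Claim C.} If $S$ is good and $m\ge1$, then $S$ has a good extension $S'$, by primes greater than $\max S$, with $\sum_{p\in S'}p^{-\sigma}>m$.

\smallskip\noindent
\emph{Proof of Claim C.} Add to $S$ each other prime $p$ independently with probability $p^{\sigma-1}$. By Proposition~\ref{prop:moment} and the divergence of $\sum1/p$, the resulting set $S^*$ almost surely has the following two properties: $U_{S^*}$ almost avoids $[N]$, and $\sum_{p\in S^*}p^{-\sigma}=\infty$. Fix such a set.

Only finitely many primes occur in the quotients $\gamma(t)/\gamma(1)$ with $t\in[N]$ and $\gamma([N])\subseteq U_{S^*}$. Any finite extension of $S$ by primes of $S^*$ larger than all of these is therefore tame. By Claim A it is good if the added primes are large enough, and by divergence we can make the sum exceed $m$. $\hfill\square$

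\medskip
We can now describe the algorithm. Put $S_0=\{2,3\}$. Given $S_{m-1}$, search for a good extension $S_m$, by primes greater than $\max S_{m-1}$, such that
\[
m\in E_{S_m}-E_{S_m}\qquad\text{and}\qquad\sum_{p\in S_m}p^{-\sigma}>m.
\]
These conditions can be checked effectively, and Claims B and C show that the search ends. The set $S=\bigcup_mS_m$ is infinite and is enumerated in increasing order, so it is computable. The set $E_S$ is the increasing union of the $E_{S_m}$. It therefore avoids $[N]$, and its difference set contains $\Z$. Lemma~\ref{lem:exc} completes the proof.
\end{proof}

\section{Undecidability}\label{sec:undec}

The passage from definability to undecidability rests on the following result of Bhargava and Burungale \cite[Corollary 1.1(1)]{BB26}.

\begin{theorem}\label{thm:BB}
For each totally real number field $K$ there is a polynomial $G\in\Z[X,W_1,\dots,W_m]$ such that, in every subring $R$ of $K$, an element $b$ belongs to $\Z$ if and only if $G(b,\mathbf w)=0$ for some $\mathbf w\in R^m$.
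\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:undec}]
Suppose that multiplication is positive-existentially definable in $R$. By Theorem~\ref{thm:BB}, the solvability of a polynomial equation in $\Z$ translates effectively into the solvability in $R$ of one of finitely many systems \eqref{eq:system}, with constant terms from $\O_K$ if the definition uses parameters. By Matiyasevich's theorem \cite{Mat70}, the halting problem reduces to the latter problem. This proves (ii).

In (i), the case $\delta=0$ is Theorem~\ref{thm:random}(ii). If $\delta>0$, then by Theorem~\ref{thm:random}(i) and the preceding paragraph, it suffices to show that almost surely $S$ does not compute the halting problem. Since $\theta$ is computable, $S$ can be generated by an algorithm from a sequence of fair coin tosses. The assertion follows from Sacks's theorem \cite{Sa63} that the oracles computing a given noncomputable set have measure zero.
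\end{proof}

\begin{rmk}
We have not classified every individual set $S$. Theorem~\ref{thm:crit} is silent when all finite sets have projective copies in $U$ but some have no affine copy. We have also not shown that multiplication fails to be definable for every $S$ of exponent $1$. For $K=\Q$, the hypothesis of Theorem~\ref{thm:crit}(ii) says that $U_S$ contains arbitrarily long arithmetic progressions. The proof of Erd\H{o}s's conjecture in the preprint \cite{OAIb} gives this whenever $\sum_{p\in S}1/p=\infty$, and we expect it to hold whenever $S$ has exponent $1$. By Theorem~\ref{thm:comp}, no smaller exponent suffices.
\end{rmk}

\end{document}
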